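\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}

\title{Exact small deviations in lognormal Mandelbrot cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\eqlaw}{\stackrel{d}{=}}

\begin{document}

\maketitle

\begin{abstract}
We study the probability that the total mass $Y$ of a Mandelbrot cascade is small. If the generator satisfies $-\log\Prob(W\le e^{-y})=y^{\gamma+o(1)}$ for some $\gamma>0$, we determine $\log\Prob(Y\le x)$ up to a factor $1+o(1)$, and we find the optimal bound for dependent weights. For lognormal cascades of any variance we determine $\Prob(Y\le x)$ itself up to a factor $1+O(1/|\log x|)$, and likewise the Laplace transform and the negative moments. The formulas contain a log-periodic function, which is nonconstant when the variance is small. For a lognormal multiplicative chaos $M$ in any dimension, we show that $\log\Prob(M(D)\le x)/(\log x)^2$ converges and express the limit by a capacity.
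\end{abstract}

\section{Introduction}

We first describe the problem. Attach independent copies of an almost surely positive random variable $W$ to the edges of the binary tree, multiply them along each of the $2^n$ paths of length $n$ from the root, and add the products. If $\E W=1/2$ and $\E W\log W<0$, these sums converge to a positive variable $Y$, the total mass of the Mandelbrot cascade \cite{KP}. It solves
\begin{equation}\label{eq:fixed}
Y\eqlaw W_0Y_0+W_1Y_1,
\end{equation}
where $W_0,W_1$ are copies of $W$, $Y_0,Y_1$ are copies of $Y$, and all four are independent. Limits of renormalized cascades solve equations of the same form. We ask how fast $\Prob(Y\le x)$ decays as $x\to0$, and $\E e^{-tY}$ as $t\to\infty$.

Write $X\succeq X'$ if $X$ stochastically dominates $X'$. Nikula \cite{Ni} considered the inequality $Y\succeq W_0Y_0+W_1Y_1$, with $W_0$ and $W_1$ possibly dependent, under the assumption
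\begin{equation}\label{eq:nikula}
\Prob(W\le x)\le\exp\left(-c(\log1/x)^\gamma\right)\quad\text{for small }x.
\end{equation}
For $\gamma>1$, the main theorem there gives $\E e^{-tY}\le\exp(-c_\alpha(\log t)^\alpha)$ for large $t$ and every $\alpha<\gamma$. It is deduced that if $-\log\Prob(W\le e^{-y})=y^{\gamma+o(1)}$, then the solutions of \eqref{eq:fixed} have the same property.

More is known for critical cascades, through the extremes of branching random walks. Chen and He \cite{CH} found the leading term of $\log\Prob(Y\le x)$ for the limit of the derivative martingale when $\Prob(W\le e^{-y})$ is an exact Weibull tail up to constant factors. For Gaussian steps, Roy \cite{Ro} found the second term in the related hard wall problem, and Fels, Hartung and Louidor \cite[Theorem 1.1]{FHL} found the third, which has a log-periodic coefficient. Together with the convergence of the minimum \cite{Ai}, their theorem gives $\log\E e^{-tY}$ for the critical lognormal cascade up to an error $o(\log t)$. This is the most precise earlier result that we know.

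For lognormal multiplicative chaos, Nikula obtained the exponent $2$ in a one-dimensional model. Duplantier and Sheffield \cite{DS} had proved a lognormal upper bound for the Gaussian free field. Talarczyk and Wi\'sniewolski \cite{TW} proved lognormal upper and lower bounds, without matching constants, for the purely logarithmic kernel on a ball. The law of the total mass is known explicitly for special kernels on the circle and the interval \cite{Re,RZ}.

\vspace{0.3cm}

Our first result treats general generators. Let $h:[0,\infty[\,\to[0,\infty[$ be nondecreasing, with
\begin{equation}\label{eq:h}
h(y)=y^{\gamma+o(1)}\quad\text{as }y\to\infty,\text{ for some }\gamma>0,
\end{equation}
and define
\[
I(L)=\inf\Big\{\sum_{k=1}^n2^k\big(1+h(y_k)\big):\ n\ge1,\ y_k\ge0,\ \sum_{k=1}^ny_k\ge L\Big\}.
\]
The sum is essentially the cost of making all weights of generation $k$ smaller than $e^{-y_k}$, for each $k\le n$.

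\begin{thm}\label{thm:general}
Let $W$ and $Y$ be positive random variables. Let $W_0,W_1$ be copies of $W$, and let $Y_0,Y_1$ be independent copies of $Y$, independent of $(W_0,W_1)$. As $L\to\infty$, consider the two quantities
\[
-\log\E\exp(-e^LY)\qquad\text{and}\qquad-\log\Prob(Y\le e^{-L}).
\]
\begin{enumerate}
\item[(i)] If $Y\succeq W_0Y_0+W_1Y_1$ and $\Prob(W\le e^{-y})\le e^{-h(y)}$ for $y\ge0$, then both are at least $(\frac12-o(1))I(L)$, whatever the joint law of $(W_0,W_1)$.
\item[(ii)] If $Y\eqlaw W_0Y_0+W_1Y_1$ and $\Prob(W\le e^{-y})=e^{-h(y)}$ for $y\ge0$, then both are asymptotic to $I(L)$ when $W_0,W_1$ are independent, and to $\frac12I(L)$ when $W_0=W_1$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:regular}
If $h$ is regularly varying of index $\gamma>0$, then $I(L)\sim\kappa_\gamma h(L)$, where
\[
\kappa_\gamma=\big(2^{1/(\gamma-1)}-1\big)^{\gamma-1}\ \text{ for }\gamma>1,\qquad\kappa_\gamma=2\ \text{ for }\gamma\le1.
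\]
In particular, \eqref{eq:nikula} and $Y\succeq W_0Y_0+W_1Y_1$ imply
\[
\E e^{-tY}\le\exp\left(-\big(\tfrac12c\kappa_\gamma-o(1)\big)(\log t)^\gamma\right),
\]
and the constant $\frac12c\kappa_\gamma$ cannot be increased.
\end{cor}

\noindent\emph{Remarks.} Thus Nikula's theorem holds at the endpoint $\alpha=\gamma$, with the best constant, and for every $\gamma>0$. The constant $\kappa_\gamma$ for $\gamma\ge1$, and the strategy behind $I$, appear in \cite{CH}. Theorem \ref{thm:general} requires neither criticality nor any regularity of $h$ beyond \eqref{eq:h}.

\vspace{0.3cm}

Our main result concerns lognormal cascades. Fix $\sigma>0$, and let $S_v$ be $\sigma$ times the sum of independent standard Gaussian variables attached to the edges between the root and the vertex $v$. Put $\sigma_c=\sqrt{2\log2}$ and
\[
\mu=\begin{cases}\log2+\sigma^2/2,&\sigma\le\sigma_c,\\ \sigma\sigma_c,&\sigma>\sigma_c,\end{cases}
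\qquad b=\frac{\mu}{\log2}-1>0.
\]
There are constants $a_n$, with $a_{n+1}/a_n\to e^{-\mu}$, such that $a_n\sum_{|v|=n}e^{S_v}$ converges in law to a positive finite variable $Y$. See \cite{KP} for $\sigma<\sigma_c$, \cite{AS} for $\sigma=\sigma_c$ and \cite{Ma,We} for $\sigma>\sigma_c$. The limit solves \eqref{eq:fixed} with $W=e^{\sigma N-\mu}$. Here and below, $N$ is a standard Gaussian variable independent of the others.

\begin{thm}\label{thm:lognormal}
For every $\sigma>0$ there is a $C^1$ function $\theta$ on $]0,\infty[$, with $\theta(2q)=\theta(q)$, for which the following hold as $q\to\infty$. Write $\eta(q)=b+\theta(q)+q\theta'(q)$.
\begin{enumerate}
\item[(i)] $\E Y^{-q}=2\sigma\sqrt q\,\exp\left(\frac12\sigma^2q^2+bq\log q+q\theta(q)\right)(1+O(1/q))$.
\item[(ii)] If $\log1/x=\sigma^2q+b\log q$, then
\[
\Prob(Y\le x)=\sqrt{\frac2{\pi q}}\,\exp\left(-\frac{\sigma^2q^2}2+q\theta(q)-\frac{\eta(q)^2}{2\sigma^2}\right)(1+O(1/q)).
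\]
The density of $Y$ at $x$ is $q/x$ times the same expression.
\item[(iii)] If $\log t=\sigma^2q+(b+1)\log q$, then
\[
\E e^{-tY}=2\exp\left(-\frac{\sigma^2q^2}2+q\theta(q)-q-\frac{\eta(q)^2}{2\sigma^2}\right)(1+O(1/q)).
\]
\end{enumerate}
Moreover, $\theta$ is nonconstant for all sufficiently small $\sigma$.
\end{thm}

\noindent\emph{Remarks.} For $\sigma\le\sigma_c$ the expansion in (ii) begins with
\[
-\log\Prob(Y\le e^{-L})=\frac{L^2}{2\sigma^2}-\frac{L\log_2L}2+O(L).
\]
At $\sigma=\sigma_c$, part (iii) reduces the error $o(\log t)$ obtained from \cite{FHL} to $O(1/\log t)$, although unlike \cite{FHL} we do not treat finite trees. That paper asks whether the periodic coefficient is really nonconstant at $\sigma_c$. We settle the corresponding question only for small $\sigma$.

In Section \ref{se:chaos} we find the sharp constant in the leading term for lognormal multiplicative chaos (Theorem \ref{thm:chaos}).

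\section{Proof of Theorem \ref{thm:general}}

The proof compares the equation for the Laplace transform with the minimization defining $I$. The comparison loses a shift of the argument. Since $h$ may have jumps, we first check that such shifts are harmless.

\begin{lem}\label{lem:shift}
We have $I(L)=L^{\gamma+o(1)}$, and $I(L+C\log L)\sim I(L)$ for every $C>0$.
\end{lem}

\begin{proof}
Clearly $I(L)\le2+2h(L)$. Take an admissible sequence $y_1,\dots,y_n$ with cost $J\le I(L)+1$. Since $2^n\le J$, we have $n=O(\log L)$. Also $J\ge h(L/n)$, which proves the first claim.

Fix an integer $p$ and put $\ell=\lfloor(\log_2J)/(2p)\rfloor$. For some $j\in\{0,\ell,\dots,(p-1)\ell\}$, the indices $j<k\le j+\ell$ contribute at most $J/p$ to the cost. Set $z=C\log L+\sum_{k>j+\ell}y_k$ and consider
\[
y_1,\dots,y_j,\ z,\ y_{j+1},\dots,y_{j+\ell},
\]
omitting any $y_k$ with $k>n$. This sequence is admissible for $L+C\log L$, and its cost is at most $J+J/p+2^{j+1}(1+h(z))$.

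Let $A=2^{-j-\ell}J$, so that $\sqrt J\le A\le J$. For $k>j+\ell$ we have $h(y_k)\le A$. Hence $z\le A^{1/\gamma+o(1)}$, and $1+h(z)\le AJ^{o(1)}$. The last term of the cost is therefore at most $2^{-\ell}J^{1+o(1)}=o(J)$. Since $p$ is arbitrary and $I$ is nondecreasing, the second claim follows.
\end{proof}

\begin{prop}\label{prop:recursion}
Let $T$ be a real random variable and $G:\R\to\,]0,\infty[$ an increasing bijection, such that
\begin{equation}\label{eq:G}
\Prob(T\ge y)\le e^{-h(y)}\quad(y\ge0),\qquad e^{-G(x)/2}\le\E e^{-G(x-T)}\quad(x\in\R).
\end{equation}
Then $G(x)\ge(1-o(1))I(x)$ as $x\to\infty$. If both relations in \eqref{eq:G} are equalities, then $G(x)\sim I(x)$.
\end{prop}

\begin{proof}
Put $h(y)=0$ for $y<0$, and let
\[
H(x)=\inf_{y\in\R}\big(h(y)+G(x-y)\big)\le h(0)+G(x).
\]
Let $B$ be independent of $T$, with $\Prob(B\ge x)=e^{-G(x)}$. Each of $h(T)$ and $G(B)$ is stochastically dominated by a standard exponential variable, and $T+B\ge x$ implies $h(T)+G(B)\ge H(x)$. Thus
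\[
e^{-G(x)/2}\le\Prob(T+B\ge x)\le(1+H(x))e^{-H(x)}.
\]
It follows that $2H(x)\le G(x)+2\log(1+h(0)+G(x))$. So, if $R\ge81$ is large enough, for each $x$ with $G(x)\ge R$ there is $y\in\R$ with
\[
2h(y)+2G(x-y)\le G(x)+\sqrt{G(x)}.
\]
Iterating gives numbers $y_k$ and $g_k=G(x-y_1-\dots-y_k)$ such that
\begin{equation}\label{eq:step}
2h(y_k)+2g_k\le g_{k-1}+\sqrt{g_{k-1}},\qquad1\le k\le n,
\end{equation}
where $n$ is the first index with $g_n<R$. This index is finite because $g_k\le\frac23g_{k-1}$. The same bound gives $\sum_{k<n}g_k^{-1/2}\le6/\sqrt R$, and then \eqref{eq:step} gives $2^kg_k\le e^{6/\sqrt R}g_0\le2g_0$. Multiplying \eqref{eq:step} by $2^{k-1}$ and summing, we get
\[
\sum_{k=1}^n2^kh(y_k)\le g_0+\sum_{k=0}^{n-1}2^kg_k\cdot g_k^{-1/2}\le\Big(1+\frac{12}{\sqrt R}\Big)g_0.
\]
Also $\sum_{k=1}^n2^k\le8g_0/R$, since $2^{n-1}R\le2g_0$, and $\sum_ky_k\ge x-G^{-1}(R)$. Replacing each $y_k$ by its positive part, we obtain
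\[
I\big(x-G^{-1}(R)\big)\le\Big(1+\frac{12}{\sqrt R}+\frac{8(1+h(0))}R\Big)G(x).
\]
The first claim follows from Lemma \ref{lem:shift}, on letting $x\to\infty$ and then $R\to\infty$.

In the case of equality, restricting the expectation to $\{T\ge y\}$ gives $G(x)\le2h(y)+2G(x-y)$ for $y\ge0$. Hence
\[
G(x)\le\sum_{k=1}^n2^kh(y_k)+2^nG(x-y_1-\dots-y_n)
\]
for all $y_k\ge0$. So $G(x)\le I(x-G^{-1}(1))\sim I(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $T=-\log W$ and $F(x)=-\log\E\exp(-e^xY)$. In case (i), the Cauchy--Schwarz inequality gives, as in \cite{Ni},
\[
e^{-F(x)}\le\E e^{-F(x+\log W_0)-F(x+\log W_1)}\le\E e^{-2F(x-T)}.
\]
So \eqref{eq:G} holds with $G=2F$. In case (ii) it holds with equality, for $G=2F$ if $W_0=W_1$ and for $G=F$ if the weights are independent. Proposition \ref{prop:recursion} proves the assertions about $F$. Finally, for $y=(\gamma+1)\log L$,
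\[
e^{-F(L+y)}-\exp(-e^y)\le\Prob(Y\le e^{-L})\le e^{1-F(L)}.
\]
In case (ii) we have $F(L+y)\sim F(L)=o(e^y)$ by Lemma \ref{lem:shift}. The assertions about probabilities follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:regular}]
The infimum of $\sum_k2^k\alpha_k^\gamma$ over finite nonnegative sequences with sum $1$ is $\kappa_\gamma$. For $\gamma>1$ this is H\"older's inequality, and for $\gamma\le1$ it follows from $\alpha_k^\gamma\ge\alpha_k$. Taking $y_k=\alpha_kL$ gives $\limsup I(L)/h(L)\le\kappa_\gamma$.

Conversely, consider a sequence $y_k=\alpha_kL$ with $\sum\alpha_k=1$ and cost at most $3h(L)$. Its length is $O(\log L)$. By Potter's bound \cite[Theorem 1.5.6]{BGT}, there is $y_0$ such that $h(\alpha L)\ge\frac12\alpha^{\gamma+1}h(L)$ whenever $y_0/L\le\alpha\le1$. So for each $k$, either $y_k<y_0$ or $2^k\alpha_k^{\gamma+1}\le6$. Hence $\sum_{k>p}\alpha_k\le C2^{-p/(\gamma+1)}+o(1)$. Since $h(\alpha L)/h(L)\to\alpha^\gamma$ uniformly on $[0,1]$, the first $p$ terms of the cost give
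\[
\liminf I(L)/h(L)\ge\kappa_\gamma\big(1-C2^{-p/(\gamma+1)}\big)^\gamma
\]
for large $p$. Let $p\to\infty$.

Under \eqref{eq:nikula}, apply Theorem \ref{thm:general}(i) with $h(y)=cy^\gamma$ for large $y$ and $h(y)=0$ otherwise. For optimality, choose $W<1$ with mean $1/2$ and equality in \eqref{eq:nikula}. If $Y$ is its cascade mass, the independent product $WY$ solves the fixed point equation with $W_0=W_1$, and Theorem \ref{thm:general}(ii) applies.
\end{proof}

\section{Proof of Theorem \ref{thm:lognormal}}

We first split off an independent lognormal factor from $Y$. The remaining factor satisfies an exact recursion which doubles the order of a negative moment, and we show that this recursion eventually halves a variance at each step. Removing the spatial average of the field is an idea used in \cite{Ro}, and for chaos in \cite{LRV,BOW}. The construction of periodic limits by rescaling follows the B\"ottcher case of Galton--Watson processes \cite{BB}. In this section $g$ is the density of $\sigma N$.

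\begin{lem}\label{lem:factor}
There is a positive random variable $Z$ such that $Y\eqlaw e^{\sigma N}Z$ and
\begin{equation}\label{eq:Z}
Z\eqlaw e^{-\mu}\big(e^{\sigma N}Z_0+e^{-\sigma N}Z_1\big),
\end{equation}
where $Z_0,Z_1$ are independent copies of $Z$. The function $w(x)=\E\exp(-e^xZ)$ is log-concave.
\end{lem}

\begin{proof}
Let $\bar S_n=2^{-n}\sum_{|v|=n}S_v$. Its variance and its covariance with each $S_v$, $|v|=n$, all equal $\sigma^2(1-2^{-n})$. So it is independent of
\[
Z^{(n)}=a_n\sum_{|v|=n}e^{S_v-\bar S_n}.
\]
The characteristic functions of $\log Z^{(n)}$ therefore converge to $e^{\sigma^2t^2/2}\E Y^{it}$. By L\'evy's theorem, $Z^{(n)}$ converges in law to a positive $Z$, and $Y\eqlaw e^{\sigma N}Z$.

In \eqref{eq:fixed} we may now write $W_iY_i=e^{-\mu+\sqrt2\sigma N_i}Z_i$. The pair $(\sqrt2N_0,\sqrt2N_1)$ has the law of $(N'+N,N'-N)$, with $N'$ an independent copy of $N$. The common factor $e^{\sigma N'}$ can be cancelled, because the Gaussian characteristic function has no zeros. This gives \eqref{eq:Z}.

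Finally, $e^xZ^{(n)}$ is jointly convex in $x$ and the Gaussian variables. Marginals of log-concave functions are log-concave \cite{Pr}, so $\E\exp(-e^xZ^{(n)})$ is log-concave in $x$. Let $n\to\infty$.
\end{proof}

The function $f=-\log w$ is thus positive, increasing and convex. By \eqref{eq:Z},
\begin{equation}\label{eq:w}
w(x+\mu)=\int w(x+y)w(x-y)g(y)\d y.
\end{equation}

\begin{prop}\label{prop:convex}
The limit $f_\infty(x)=\lim_n2^{-n}f(x+n\mu)$ exists, is positive and strictly convex, and satisfies $f_\infty(x+\mu)=2f_\infty(x)$.
\end{prop}

\begin{proof}
Write $\Delta_yf(x)=f(x+y)+f(x-y)-2f(x)$. By \eqref{eq:w},
\begin{equation}\label{eq:r}
r(x):=f(x+\mu)-2f(x)=-\log\E\exp\big(-\Delta_{\sigma N}f(x)\big).
\end{equation}
As a function of $y$, $\Delta_yf(x)$ is convex and even, and it vanishes at $0$. Hence, for $\delta>0$ and $0<\lambda\le1$,
\begin{equation}\label{eq:rbound}
0\le r(x)\le\lambda\Delta_\delta f(x)-\log\Prob(\sigma|N|\le\lambda\delta).
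\end{equation}
The choice $\lambda=1$, $\delta=\mu/2$ gives $f(x+\mu)\le2f(x+\mu/2)+C$, so $f$ grows at most exponentially. The choice $\delta=1$, $\lambda=1/(1+f(x+1))$ then gives $r(x)=O(x)$ as $x\to\infty$. Therefore
\[
f_\infty(x)=f(x)+\sum_{j\ge0}2^{-j-1}r(x+j\mu)
\]
exists, is positive and convex, and has the stated scaling. Moreover, for fixed $x$, the differences $\omega_n(x)=2^nf_\infty(x)-f(x+n\mu)$ satisfy
\begin{equation}\label{eq:omega}
0\le\omega_n(x)=O(n),\qquad\omega_{n+1}(x)=2\omega_n(x)-r(x+n\mu).
\end{equation}

Suppose that $f_\infty$ is affine on some nondegenerate interval. By scaling it is not affine on any interval of length $2\mu$, so there is a maximal such interval $[c-\delta,c+\delta]$. Each $\omega_n$ is concave on this interval.

Consider first the endpoint $c'=c+\delta$. Maximality gives $\Delta_yf_\infty(c')>0$ for every $y\ne0$, so
\[
\Delta_yf(c'+n\mu)=2^n\Delta_yf_\infty(c')+O(n)\to\infty.
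\]
Dominated convergence in \eqref{eq:r} gives $r(c'+n\mu)\to\infty$. Hence $\omega_n(c')\to\infty$ by \eqref{eq:omega}, and concavity gives $\omega_n(c)\ge\omega_n(c')/2\to\infty$.

At the centre, on the other hand, $\Delta_\delta f(c+n\mu)=-\Delta_\delta\omega_n(c)\le2\omega_n(c)$. Using \eqref{eq:rbound} with $\lambda=1/4$ in \eqref{eq:omega}, we get $\omega_{n+1}(c)\ge\frac32\omega_n(c)-C$. Since $\omega_n(c)\to\infty$, it must grow exponentially. This contradicts $\omega_n(c)=O(n)$.
\end{proof}

Since $f(x+\mu)\ge2f(x)$, the Mellin transform
\[
m(q)=\int e^{qx}w(x)\d x=\Gamma(q)\,\E Z^{-q}
\]
is finite for every $q>0$. Let $\rho_q$ be the probability measure with density $e^{qx}w(x)/m(q)$. Its mean is $(\log m)'(q)$ and its variance is $v(q)=(\log m)''(q)$. The substitution $x=\log u-\log Z$ shows that
\begin{equation}\label{eq:rho}
\rho_q\text{ is the law of }\log U_q+V_q.
\end{equation}
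Here $U_q$ is a Gamma variable of shape $q$, and $V_q$ is independent of it, with the law of $-\log Z$ weighted by $Z^{-q}/\E Z^{-q}$.

\begin{prop}\label{prop:mellin}
There is a $C^1$ function $\theta$ with $\theta(2q)=\theta(q)$ such that, as $q\to\infty$,
\begin{align*}
\log m(q)&=(b+1)q\log q+q(\theta(q)-1)+\log(2\sigma\sqrt{2\pi})+O(1/q),\\
(\log m)'(q)&=(b+1)\log q+\eta(q)+O(1/q),\qquad v(q)=O(1/q).
\end{align*}
\end{prop}

\begin{proof}
We first show that $v(q)\to0$. It suffices to consider sequences $q=2^ns_n$, with $n\to\infty$ along a subsequence and $s_n\to s\in[1,2]$. After translation by $-n\mu$, the density of $\rho_q$ is proportional to $e^{-2^n\varphi_n}$, where $\varphi_n(x)=2^{-n}f(x+n\mu)-s_nx$. These convex functions converge locally uniformly to $f_\infty(x)-sx$, which has a unique minimizer $x_*$ by Proposition \ref{prop:convex}. Given $\delta>0$, convexity gives $c>0$ such that, for large $n$,
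\[
\varphi_n(x)\ge\varphi_n(x_*)+c|x-x_*|\quad\text{for }|x-x_*|\ge\delta.
\]
Also $\varphi_n\le\varphi_n(x_*)+c\delta/2$ on a fixed neighbourhood of $x_*$. The second moment about $x_*$ is therefore at most $\delta^2+o(1)$, which proves the claim.

Next let $A,B$ be independent with law $\rho_q$, and define $\eps(q)$ by
\[
e^{-\eps(q)}=\E e^{-(A-B)^2/(8\sigma^2)}.
\]
Multiply \eqref{eq:w} by $e^{2q(x+\mu)}$ and change to the variables $x+y$ and $x-y$, with Jacobian $1/2$. This shows that
\begin{equation}\label{eq:doubling}
m(2q)=\frac{e^{2\mu q}}{2\sigma\sqrt{2\pi}}\,m(q)^2e^{-\eps(q)},
\end{equation}
and that $\rho_{2q}$ is the law of $\mu+(A+B)/2$ weighted by $e^{\eps(q)-(A-B)^2/(8\sigma^2)}$. By Jensen's inequality, and since this weight is at most $e^{\eps(q)}$,
\begin{equation}\label{eq:contraction}
0\le\eps(q)\le\frac{v(q)}{4\sigma^2},\qquad v(2q)\le\tfrac12e^{\eps(q)}v(q).
\end{equation}
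As $v(q)\to0$, we have $v(2q)\le\frac23v(q)$ for large $q$. So $\sum_n\eps(2^ns)$ is bounded for $s\in[1,2]$. A second use of \eqref{eq:contraction} gives $v(q)=O(1/q)$ and $\eps(q)=O(1/q)$.

Put $k(q)=\log m(q)-(b+1)q\log q-\log(2\sigma\sqrt{2\pi})$. Since $\mu=(b+1)\log2$, equation \eqref{eq:doubling} reads $k(2q)=2k(q)-\eps(q)$. Thus $k_\infty(q)=\lim_n2^{-n}k(2^nq)$ exists, $k_\infty(2q)=2k_\infty(q)$, and
\begin{equation}\label{eq:k}
k(q)=k_\infty(q)+\sum_{j\ge0}2^{-j-1}\eps(2^jq)=k_\infty(q)+O(1/q).
\end{equation}
We have $k''(q)=v(q)-(b+1)/q=O(1/q)$, and the same bound holds uniformly for the functions $2^{-n}k(2^nq)$. So $k_\infty$ is $C^1$, and its derivative has Lipschitz constant $O(1/q)$ on $[q,\infty[$. Taylor's formula for $k-k_\infty$ on $[q,q+1]$ now gives $k'(q)=k_\infty'(q)+O(1/q)$. The proposition follows with $\theta(q)=1+k_\infty(q)/q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lognormal}(i)--(iii)]
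Since $\E Y^{-q}=e^{\sigma^2q^2/2}m(q)/\Gamma(q)$, part (i) follows from Proposition \ref{prop:mellin} and Stirling's formula.

For (ii), note that $\E\log U_q=\log q+O(1/q)$. By \eqref{eq:rho} and Proposition \ref{prop:mellin}, $V_q$ has mean $b\log q+\eta(q)+O(1/q)$ and variance $O(1/q)$. The law of $-\log Y$ weighted by $Y^{-q}/\E Y^{-q}$ has density
\[
p_q(y)=\E g(y-\sigma^2q-V_q).
\]
Let $L=\log1/x=\sigma^2q+b\log q$. As $g'$ and $g''$ are bounded, $p_q(L)=g(\eta(q))+O(1/q)$, and $p_q'$ is bounded uniformly in $q$. Therefore
\begin{align*}
\Prob(Y\le x)&=\E Y^{-q}\,e^{-qL}\int_0^\infty e^{-qs}p_q(L+s)\d s\\
&=\E Y^{-q}\,e^{-qL}\,\frac{g(\eta(q))+O(1/q)}q.
\end{align*}
The function $\eta$ is bounded, so $g(\eta(q))$ is bounded below. Inserting (i) gives the formula. The density of $Y$ at $x$ equals $x^{-1}\E Y^{-q}e^{-qL}p_q(L)$, which completes (ii).

For (iii), completing the square gives
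\[
\E e^{-tY}=\int w(y)g(\log t-y)\d y=m(q)\,t^{-q}e^{\sigma^2q^2/2}\int g(\log t-\sigma^2q-y)\,\rho_q(\mathrm dy).
\]
By Proposition \ref{prop:mellin}, the last integral is $g(\eta(q))+O(1/q)$. Inserting the asymptotics of $m(q)$ proves (iii).
\end{proof}

For the last assertion, and again in Section \ref{se:chaos}, we need Ehrhard's inequality \cite{Eh}, \cite[Section 4.2]{Bo}. Let $\Phi$ be the standard normal distribution function and $\nu$ the standard Gaussian measure on $\R^n$ or $\R^\N$. If $A,B,C$ are convex Borel sets, $\nu(A),\nu(B)>0$, $0<\lambda<1$ and $\lambda A+(1-\lambda)B\subset C$, then
\begin{equation}\label{eq:ehrhard}
\Phi^{-1}(\nu(C))\ge\lambda\Phi^{-1}(\nu(A))+(1-\lambda)\Phi^{-1}(\nu(B)).
\end{equation}
Its use for lower tails of convex functions is due to Paouris and Valettas \cite{PV}. Liu and Xie \cite{LX} recently applied it to polymers and chaos.

\begin{proof}[Proof that $\theta$ is nonconstant for small $\sigma$]
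Suppose that $\theta$ is constant for a sequence $\sigma\to0$. We compute the limit of $\log\E Z^{-s/\sigma^2}$ in two ways. Rescaling $Y$ only adds a constant to $\theta$, so we take $\E Y=1$.

For small $\sigma$, \eqref{eq:fixed} gives $\E Y^2=1/(2-e^{\sigma^2})$. Hence $\E Z=e^{-\sigma^2/2}$ and $\operatorname{Var}Z=O(\sigma^4)$. The variables $R_\sigma=\sigma^{-2}\log Z$ are therefore tight, and their positive parts are bounded in $L^2$. Choose $a$ with $\Prob(|R_\sigma|<a)>\Phi(1)$ for all small $\sigma$. Since $\log Z^{(n)}$ is a convex function of a Gaussian vector, \eqref{eq:ehrhard} shows that $t\mapsto\Phi^{-1}(\Prob(\sigma^{-2}\log Z^{(n)}\le t))$ is concave. Letting $n\to\infty$, we obtain $\Prob(R_\sigma<-t)\le\Phi(-t/a)$ for $t\ge a$.

Along a subsequence, $R_\sigma$ thus converges in law to an integrable variable $R$, and $\E R_\sigma^je^{-sR_\sigma}\to\E R^je^{-sR}$ for $s>0$ and $j=0,1,2$. Equation \eqref{eq:Z} can be written
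\[
Z\eqlaw e^{-\sigma^2/2}\sqrt{Z_0Z_1}\,\cosh\big(\sigma N+\tfrac12\log(Z_0/Z_1)\big).
\]
In the limit it becomes $R\eqlaw\frac12(R_0+R_1)+\frac12(N^2-1)$. By iteration and the law of large numbers, $R$ has the law of $\E R+\sum_{k\ge0}\sum_{i=1}^{2^k}2^{-k-1}(N_{k,i}^2-1)$, with independent standard Gaussian $N_{k,i}$. So $\Lambda(s)=\log\E e^{-sR}$ satisfies
\begin{equation}\label{eq:Lambda}
\Lambda''(s)=\frac12\sum_{k\ge0}\frac{2^k}{(2^k+s)^2}.
\end{equation}

Now fix $s\ge1$ and let $q=s/\sigma^2$. We have $\operatorname{Var}V_q=O(\sigma^4)$, so the Gamma variable dominates in \eqref{eq:rho}. Thus $v(q)/\sigma^2\to1/s$, and $(A-B)/\sigma$ tends in law to a centered Gaussian of variance $2/s$. Hence $\eps(q)\to\frac12\log(1+1/(2s))$. Once $v(q)\le2\sigma^2$, \eqref{eq:contraction} gives inductively $v(2^jq)\le2\sigma^2$ and $\eps(2^jq)\le1/2$ for all $j$. We may therefore pass to the limit in the series in \eqref{eq:k}. Using Stirling's formula, $b=\sigma^2/(2\log2)$ and the constancy of $\theta$, we get
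\[
\log\E Z^{-q}=c_\sigma s+\frac{s\log s}{2\log2}+\log(2\sqrt s)+\sum_{j\ge0}2^{-j-2}\log\Big(1+\frac{2^{-j-1}}s\Big)+o(1),
\]
where $c_\sigma$ does not depend on $s$. The left side tends to $\Lambda(s)$, so $c_\sigma$ converges too. Differentiating the limit twice gives an expression for $\Lambda''$ on $]1,\infty[$ which extends meromorphically to $\mathbb C\setminus\{0\}$ and has a double pole at $s=-1/2$. The meromorphic function \eqref{eq:Lambda} has no pole there. This is a contradiction.
\end{proof}

\section{Application to lognormal multiplicative chaos}\label{se:chaos}

The exact recursion is not available for chaos, but convexity alone determines the leading term. Let $D\subset\R^d$ be a bounded open set. Let $X$ be a centered Gaussian field on $D$ with covariance
\[
K(x,y)=-\log|x-y|+K_0(x,y),\qquad K_0\text{ continuous on }D\times D.
\]
A subscript $\eps$ denotes convolution with a nonnegative, smooth, compactly supported mollifier at scale $\eps$.

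\begin{defn}
Let $\beta>0$. A random measure $M$ on $D$, with $0<M(D)<\infty$ almost surely, is a chaos measure of $\beta X$ if the following hold.
\begin{enumerate}
\item[(a)] For some $\eps_j\to0$ and constants $c_j>0$, the measures
\[
M_j(\mathrm dx)=c_j\exp\big(\beta X_{\eps_j}(x)-\tfrac12\beta^2\E X_{\eps_j}(x)^2\big)\d x
\]
converge vaguely in probability to $M$.
\item[(b)] $\Prob(M(B)>0)>0$ for every Borel set $B\subset D$ of positive Lebesgue measure.
\end{enumerate}
\end{defn}

For $\beta<\sqrt{2d}$, Kahane's chaos qualifies with $c_j=1$, and (b) holds because $\E M$ is Lebesgue measure \cite{Ka,Be}. For $\beta=\sqrt{2d}$, the critical chaos satisfies (a) with $c_j=\sqrt{\log1/\eps_j}$ if $K_0$ is in $H^s_{\rm loc}$, $s>d$, near $\bar D\times\bar D$ \cite{JSW,Po}. If the field is stationary on $\R^d$, it also satisfies (b), since $\int M(B+x)\d x=|B|M(\R^d)$.

Define the minimal energy, which is the reciprocal of a capacity, by
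\[
\Ecal=\inf\Big\{\iint K(x,y)\varphi(x)\varphi(y)\d x\d y:\ \varphi\in C_c^\infty(D),\ \varphi\ge0,\ \int\varphi=1\Big\}.
\]

\begin{thm}\label{thm:chaos}
If $M$ is a chaos measure of $\beta X$, then
\[
\lim_{x\to0}\frac{\log\Prob(M(D)\le x)}{(\log x)^2}=\lim_{t\to\infty}\frac{\log\E e^{-tM(D)}}{(\log t)^2}=-\frac1{2\beta^2\Ecal},
\]
where the right side is $-\infty$ if $\Ecal=0$.
\end{thm}

The model of \cite{Ni} has $D=\,]0,1[$ and $K(x,y)=-\log|x-y|-1+|x-y|$, for which $0<\Ecal<\infty$. For $K(x,y)=-\log|x-y|$ on the same interval, $\Ecal=\log4$, in agreement with \cite{RZ}. A capacity plays the same role in the hard wall problem for the discrete free field \cite{BDG}. We do not obtain lower order terms in this generality.

The theorem follows from a statement about convex functionals. Let $\xi=(\xi_i)_{i\in\N}$ be a sequence of independent standard Gaussian variables.

\begin{prop}\label{prop:gaussian}
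Let $\Psi:\R^\N\to[-\infty,\infty]$ be Borel, with $\{(z,t):\Psi(z)<t\}$ convex and $\Psi(\xi)$ almost surely finite. Let
\[
\Ccal=\{u\in\ell^2:\ \Psi(\xi)\succeq\Psi(\xi-su)+s\text{ for all }s>0\}.
\]
Then, with $\inf\emptyset=\infty$,
\[
\lim_{L\to\infty}L^{-2}\log\Prob(\Psi(\xi)<-L)=-\frac12\inf_{u\in\Ccal}\|u\|^2.
\]
\end{prop}

\begin{proof}
Let $u\in\Ccal$. Choose $t$ with $\Prob(\Psi(\xi)<t)\ge3/4$, and put $s=L+t$. The event $\{\Psi(\xi-su)<-L,\ \langle u,\xi\rangle\ge0\}$ has probability at least $1/4$. The Cameron--Martin formula gives $\Prob(\Psi(\xi)<-L)\ge\frac14e^{-s^2\|u\|^2/2}$, which is the lower bound.

For the upper bound, suppose that the upper limit exceeds $-a^2/2$, where $0<a<\infty$. We construct $u\in\Ccal$ with $\|u\|\le a$. Fix $n$ and write $\xi=(\xi',\xi'')$ with $\xi'\in\R^n$. For $z\in\R^n$, put $p_n(z,t)=\Prob(\Psi(z,\xi'')<t)$. Since $\Prob(|\xi'|>aL)=e^{-a^2L^2/2+o(L^2)}$, there are $L_j\to\infty$ and $z_j\in\R^n$ with
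\[
|z_j|\le aL_j,\qquad p_n(z_j,-L_j)\ge e^{-a^2L_j^2/2}\ge\Phi(-aL_j).
\]
Along a subsequence, $z_j/L_j\to-u_n$, where $u_n\in\R^n\subset\ell^2$ and $\|u_n\|\le a$.

Fix $s,\delta>0$ and $t\in\R$, and put $\lambda=s/L_j$. For large $j$ we have $-\lambda L_j+(1-\lambda)t\le t-s+\delta$. Applying \eqref{eq:ehrhard} in the variable $\xi''$ gives, for every $z$,
\[
p_n\big(\lambda z_j+(1-\lambda)z,\ t-s+\delta\big)\ge\Phi\big((1-\lambda)\Phi^{-1}(p_n(z,t))-as\big).
\]
Set $z=\xi'$ and take expectations. The law of $\lambda z_j+(1-\lambda)\xi'$ converges in total variation to that of $\xi'-su_n$, so
\begin{equation}\label{eq:un}
\Prob\big(\Psi(\xi-su_n)<t-s+\delta\big)\ge\E\,\Phi\big(\Phi^{-1}(p_n(\xi',t))-as\big).
\end{equation}
As $n\to\infty$, the martingale $p_n(\xi',t)$ converges to the indicator of $\{\Psi(\xi)<t\}$. The right side of \eqref{eq:un} therefore tends to $\Prob(\Psi(\xi)<t)$.

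Let $u$ be a weak limit point of $(u_n)$. It does not depend on $s,t,\delta$, and $\|u\|\le a$. For $c>0$, the set
\[
\{u'\in\ell^2:\ \Prob(\Psi(\xi-su')<t-s+\delta)\ge c\}
\]
is convex by \eqref{eq:ehrhard}. It is norm closed, because Cameron--Martin shifts are continuous in total variation. So it is weakly closed, and \eqref{eq:un} yields
\[
\Prob(\Psi(\xi-su)<t-s+\delta)\ge\Prob(\Psi(\xi)<t).
\]
Replacing $t$ by $t-\delta$ and letting $\delta\to0$ shows that $u\in\Ccal$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chaos}]
We first write $\log M(D)$ as a convex functional. Choose $\varphi_i\in C_c^\infty(D)$ forming an orthonormal basis for the inner product defined by $K$. Put $\xi_i=X(\varphi_i)$ and $e_i(x)=\int K(x,y)\varphi_i(y)\d y$, a continuous function. For a test function $\varphi$, the sequence $\hat\varphi=(\int e_i\varphi)_i$ satisfies $\|\hat\varphi\|^2=\iint K(x,y)\varphi(x)\varphi(y)\d x\d y$. Since $K$ is locally square integrable, $u\mapsto\bar u=\sum u_ie_i$ is continuous from $\ell^2$ to $L^2_{\rm loc}(D)$, and $\int\bar u\varphi=\langle u,\hat\varphi\rangle$.

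By the It\^o--Nisio theorem, the series $X_{\eps_j}=\sum_i\xi_i(e_i)_{\eps_j}$ converge locally uniformly for all $\xi$ in a Borel linear subspace $E\subset\R^\N$ of full measure. Such a subspace contains $\ell^2$. Pass to a subsequence along which $M_j\to M$ almost surely, and take nonzero $\chi_l\in C_c(D)$ with $0\le\chi_l\uparrow1$ on $D$. Define
\[
\Psi(\xi)=\sup_l\,\limsup_{j\to\infty}\,\log\int\chi_l\d M_j\quad\text{on }E,\qquad\Psi=\infty\quad\text{off }E.
\]
Each $\log\int\chi_l\d M_j$ is convex in $\xi$, and $\Psi(\xi)=\log M(D)$ almost surely. So Proposition \ref{prop:gaussian} applies. We claim that
\begin{equation}\label{eq:C}
\Ccal=\{u\in\ell^2:\ \beta\bar u\ge1\text{ almost everywhere on }D\}.
\end{equation}

The shift $\xi\mapsto\xi-su$ multiplies $M_j$ by $\exp(-s\beta\bar u_{\eps_j})$. If $\beta\bar u\ge1$ almost everywhere, it follows that $\Psi(\xi-su)\le\Psi(\xi)-s$, so $u\in\Ccal$.

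Conversely, suppose that $u\in\Ccal$ and $\beta\bar u<1$ on a set of positive measure. Let $u^n$ be the truncation of $u$ to its first $n$ coordinates. By Egorov's theorem there are $\delta>0$, a Borel set $B$ of positive measure and a subsequence such that $\beta\overline{u^n}\le1-\delta$ on $B$. Since $\overline{u^n}$ is continuous, almost surely
\[
\Psi(\xi-su^n)=\log\int_De^{-s\beta\overline{u^n}}\d M\ge\log M(B)-s+s\delta.
\]
The law of $\xi-su^n$ converges in total variation to that of $\xi-su$. Hence
\[
\Prob(\Psi(\xi)<t)\le\Prob(\Psi(\xi-su)<t-s)\le\Prob(\log M(B)<t-s\delta).
\]
Letting $s\to\infty$ and then $t\to\infty$ gives $M(B)=0$ almost surely, contrary to (b). This proves \eqref{eq:C}.

It remains to compute the infimum. If $u\in\Ccal$ and $\varphi$ is admissible in the definition of $\Ecal$, then $1\le\beta\langle u,\hat\varphi\rangle\le\beta\|u\|\|\hat\varphi\|$. Thus $\|u\|^2\ge1/(\beta^2\Ecal)$. If $\Ecal>0$, let $u_*$ be the point of least norm in the closure of the convex set of these $\hat\varphi$. Then $\langle u_*,\hat\varphi\rangle\ge\|u_*\|^2=\Ecal$ for all admissible $\varphi$, so $\bar u_*\ge\Ecal$ almost everywhere. Hence $u_*/(\beta\Ecal)$ belongs to $\Ccal$ and attains the bound.

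This proves the limit for probabilities. The limit for the Laplace transform follows from
\[
e^{-1}\Prob(M(D)\le1/t)\le\E e^{-tM(D)}\le\Prob(M(D)\le t^{\delta-1})+\exp(-t^\delta),
\]
on letting $t\to\infty$ and then $\delta\to0$.
\end{proof}

\end{document}
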